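# Relative-risk Regression for Infectious Disease Data without Infection Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative-risk regression on contact intervals separates effects on infectiousness from effects on susceptibility, but it is fitted to infection times that are seldom observed. We show that it can be fitted to the final outcome of a single epidemic on a known contact network, with no times at all. The estimating equations are explicit and involve only small neighborhoods. On sparse networks, they estimate transmission probabilities, and hazard ratios when the infectious period is constant, at the rate that would be optimal if every time and every infector were known. With unrecognized external infections and imperfect tests, the estimator is asymptotically normal on every sequence of networks of bounded degree. With continuous covariates, hazard ratios can be estimated within a logarithmic factor of the parametric rate even when the baseline hazard and the infectious period distribution are both unspecified. When each of $n$ persons has $d$ contacts, the final outcome gives errors of order $n^{-1/2}$ for susceptibility and $(d/n)^{1/2}$ for infectiousness. Observing all times cannot improve the first rate, and it improves the second by at most a factor $(\ln 2d)^{1/2}$.

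## 1. Introduction

Decisions about vaccination, prophylaxis and isolation depend on how covariates change the risk of transmission between two people. Kenah (2015) modeled this risk by a Cox-type regression for the contact interval, and identified two obstacles to its use: infection from outside the population, and missing infection times, latent periods and infectious periods. Sharker et al. (2024) removed the first obstacle for parametric models, and Lee et al. (2026) added variable selection. Both still require the times.

There have been three main responses to missing times. The first reconstructs them from symptom onsets under an assumed natural history. The second treats them as latent variables in a parametric model (O'Neill and Roberts, 1999; Douwes-Schultz et al., 2026), or calibrates the model on fully observed cases (Temple and Terhorst, 2026). The third uses only the *final outcome*, the list of who was ever infected. This avoids assumptions about latent periods, and it is what a serological survey provides.

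The theory for final outcomes relies on replication or symmetry. It covers independent households (Longini and Koopman, 1982; Addy et al., 1991), households linked by homogeneous mixing (Ball et al., 1997), multitype mass action (Britton, 1998), and many independent cascades on one graph (Amin et al., 2014). In more general populations the likelihood is intractable, and inference proceeds by imputing a random graph (Demiris and O'Neill, 2005). Britton et al. (2009) found that times can add considerable precision in such models. We know of no earlier result showing that covariate effects can be estimated consistently from one final outcome on a general network.

This paper gives such estimators and bounds what is lost by not observing times. Theorem 1 gives confidence regions with finite-sample coverage on any network. Theorems 2 and 3 give the optimal rate on sparse networks, without and with external infection. Theorem 4 treats an unknown infectious period distribution. Theorems 5 and 6 give nearly matching upper and lower bounds for every degree. None of them assumes that the network is tree-like, that it has a limit, or that an information matrix converges.

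Our starting point is classical. Lemma 1 is a network form of the Wald identity of Ball (1986) and the martingales of Picard and Lefèvre (1990), and martingale estimation from final sizes goes back to Becker (1989). The new work is to show that local versions of these identities determine the parameters on an arbitrary network, and at what rate. The one-sample setting is analogous to that of Chatterjee (2007) for Ising models. The comparison of data types continues the program of Rhodes et al. (1996).

Section 1 goes on to define the model and the martingales. Section 2 treats sparse networks, Section 3 compares final outcomes with richer data, and Section 4 discusses limitations. The longer proofs are in the appendices.

### 1.1. Stochastic S(E)IR epidemic model

Persons $1,\dots,n$ are the vertices of an undirected network. Let $\partial j$ be the nonempty set of contacts of $j$. Let $\partial_r j$ be the set of persons within distance $r$ of $j$, including $j$. Person $i$ has covariates $x_i$, and the pair $ij$ has covariate vector $X_{ij}=X(x_i,x_j)$. A set $\mathcal I$ of *imported infections* is infected at time zero. The network, the covariates and $\mathcal I$ form the *baseline data*.

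An infected person $i$ passes through a finite latent period and is then infectious for a time $\iota_i$. For $j\in\partial i$, the contact interval $\tau_{ij}$ is measured from the onset of infectiousness and has hazard $\exp(\beta^\top X_{ij})\lambda_0(\tau)$, with $\lambda_0$ unspecified. Given the baseline data, the infectious periods and contact intervals are independent, and the $\iota_i$ have a common distribution. If infected, $i$ makes infectious contact with the *target set*

$$O_i=\{j\in\partial i:\tau_{ij}\le\iota_i\}.$$

Let $W_i=\int_0^{\iota_i}\lambda_0\in(0,\infty)$. Write $W_i$ as a scale factor times a variable with Laplace transform $\phi$. Let $\theta$ consist of $\beta$ and the log of the scale factor, and add an intercept to $X_{ij}$. For any set $B$ of persons,

$$q_i(B)=\Pr(O_i\cap B=\emptyset)=\phi\Big(\sum_{j\in B\cap\partial i}e^{\theta^\top X_{ij}}\Big).\tag{1}$$

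Write $q_{ij}=q_i(\{j\})$, so that $1-q_{ij}$ is the transmission probability. The true parameter is $\theta_0$. If the infectious period is constant, as in the influenza analysis of Kenah (2015), then $\phi(s)=e^{-s}$ whatever $\lambda_0$ may be. We take $\phi$ as given except in Sections 2.3 and 3.

In an *open* population, each $j$ also has a private external source. It independently targets $j$ with probability $1-q_{0j}$, where $q_{0j}=\exp(-e^{\theta^\top X_{0j}})$, $X_{0j}=X_0(x_j)$, and $\theta$ is enlarged as needed. In a *closed* population there are no external sources and $q_{0j}=1$. A *source* is a person or an external source, and $O_s$, $q_s(B)$ and $q_{sj}$ are defined in the same way for both kinds.

### 1.2. Final outcome data

Draw an arrow from each source to each of its targets. The set $A$ of persons ever infected is the set reachable from $\mathcal I$ and the external sources (Ludwig, 1975; Kenah and Robins, 2007). Let $A_i$ indicate that $i\in A$. Call a source *active* if it is external or belongs to $A$. We observe the baseline data and $A$.

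### 1.3. Escape martingales

For a set $B$ disjoint from $\mathcal I$, define

$$Z_B(\theta)=\prod_{j\in B}\frac{1-A_j}{q_{0j}}\ \prod_{i\notin B}\Big(1-A_i+\frac{A_i}{q_i(B)}\Big),\tag{2}$$

and write $Z_j=Z_{\{j\}}$. Thus $Z_j$ is zero if $j$ was infected. Otherwise it is the reciprocal of the product of the escape probabilities from all active sources of $j$.

Explore the epidemic one source at a time. Start with a list containing $\mathcal I$ and the external sources. At each step, take the first unprocessed source $s$ on the list, reveal $O_s$, and append any new members. The sources eventually processed are exactly the active ones. We attach each step to the person being processed, or to the person whose external source is being processed.

**Lemma 1.** *Given the baseline data, $Z_B(\theta_0)$ is the terminal value of a martingale that starts at $1$. It changes only at steps attached to members of $B$ or their contacts.*

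*Proof.* Take the product of $\mathbf 1\{O_s\cap B=\emptyset\}/q_s(B)$ over the sources processed so far. The next source is determined by the past, and its target set is independent of the past. So each new factor has conditional mean one. The factor equals one if $s$ cannot target $B$. The terminal product is nonzero exactly when $A\cap B=\emptyset$, and then it equals (2). ∎

The order of exploration has nothing to do with the order of infection, and it need not be observed.

## 2. Methods

Choose weights $w_j$, $j\notin\mathcal I$, and a number $\nu>0$, using only the baseline data. Define

$$U_w(\theta)=\sum_jw_j\{Z_j(\theta)-1\},\qquad V_w(\theta)=\frac14\sum_{s\text{ active}}\Big(\sum_{j:\,q_{sj}<1}|w_j|R_j\Big)^2,$$

where $R_j=\prod_{s\text{ active}}q_{sj}^{-1}$.

**Theorem 1.** *On any network, the region*

$$\Big\{\theta:\ U_w(\theta)^2<(\nu+V_w(\theta))\ln\frac{\nu+V_w(\theta)}{\nu\alpha^2}\Big\}$$

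*contains $\theta_0$ with probability at least $1-\alpha$.*

*Proof.* Evaluate everything at $\theta_0$. Given the past, the increment of $U_w$ at source $s$ lies in an interval of predictable length, and this length is at most $\sum_{j:q_{sj}<1}|w_j|R_j$. Hoeffding's lemma gives

$$\mathbb E\exp(zU_w-z^2V_w/2)\le1\qquad(z\in\mathbb R).\tag{3}$$

Following de la Peña et al. (2004), integrate over $z\sim N(0,1/\nu)$. This shows that $\{\nu/(\nu+V_w)\}^{1/2}\exp\{U_w^2/(2\nu+2V_w)\}$ has mean at most one. Apply Markov's inequality. ∎

To identify $\theta_0$, we fix an integer $D$ and impose three conditions.

**A. Boundedness.** The parameter set $\Theta\subset\mathbb R^p$ is compact and convex, $\theta_0$ is interior, and $X$ and $X_0$ are bounded.

**B. Covariate variation.** There are disjoint cells $\mathcal X_1,\dots,\mathcal X_K$ of covariate values and vectors $\xi_{ab}$ such that $|X(x,y)-\xi_{ab}|\le h$ on $\mathcal X_a\times\mathcal X_b$. In an open population there are also vectors $\xi_b$ such that $|X_0-\xi_b|\le h$ on $\mathcal X_b$. Together these vectors span $\mathbb R^p$. Finally, $h\le h_0$, where $h_0>0$ depends only on these vectors, $D$, $\phi$ and the bounds in A.

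**C. Positivity.** Given the network, $\mathcal I$ and the covariates of everyone else, $x_i$ falls in each cell with probability at least $\kappa>0$.

For categorical covariates, the cells are the categories and $h=0$. For continuous covariates, they are small neighborhoods of finitely many points. Condition C allows covariates to be dependent and associated with network position. Positive constants $c$ and $C$ may depend on $D$, $\phi$ and the quantities in these conditions, but never on $n$ or the network.

### 2.1. Imported infections are observed

Suppose the population is closed. Let $\mathcal J$ be the set of $j\notin\mathcal I$ such that everyone in $\partial_2j$ has at most $D$ contacts. Define

$$G_{ab}=\{j\in\mathcal J:\ x_j\in\mathcal X_b,\ x_i\in\mathcal X_a\text{ for all }i\in\partial j\},\qquad U_{ab}(\theta)=\sum_{j\in G_{ab}}\{Z_j(\theta)-1\}.$$

Let $U(\theta)$ be the vector of the $U_{ab}$. Any fixed number of further sums $U_w$ with bounded weights supported on $\mathcal J$ may be appended. Let $\hat\theta$ minimize $|U(\theta)|$ over $\Theta$. Let $M$ be the number of persons in $\mathcal J$ with an infected contact.

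**Theorem 2.** *Under A–C, for every network, every $\mathcal I$, and all $m\ge1$ and $t>0$,*

$$\Pr\big(m\le M\le2m,\ |\hat\theta-\theta_0|>t/\sqrt m\big)\le Ce^{-ct^2}.$$

*Model (1) is needed only for single pairs. It suffices that the target sets be independent given the baseline data, that the law of $O_i$ involve only the covariates in $\partial_1i$, and that $q_{ij}=\phi(e^{\theta_0^\top X_{ij}})$.*

The outbreak may start from one person and may reach only a small part of the population. The network may contain hubs. Only the outcomes of $\mathcal J$ and its contacts are used.

With categorical covariates, we can give each pair of categories its own coefficient. The model for $q_{ij}$ is then saturated, and the choice of $\phi$ is only a parametrization. In this case Theorem 2 estimates all transmission probabilities, and hence vaccine efficacies for susceptibility and infectiousness, with no assumption about proportional hazards, infectious periods or superspreading.

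When $M$ is proportional to $n$, the rate is optimal even for an observer who sees all times and all infectors (Appendix B.2).

### 2.2. Imported infections are not observed

Now suppose the population is open, $\mathcal I=\emptyset$, and nobody has more than $D$ contacts. We do not know which infections came from outside.

We also allow measurement error. In place of $A_i$ we observe a bounded variable $T_i$. Given $A$ and the baseline data, the $T_i$ are independent, and the law of $T_i$ depends on $A$ only through $A_i$, is free of $\theta$, and has mean $A_i$. For example, suppose $i$ is tested with known probability $\pi_i\ge c$, using a test with known true and false positive probabilities $s_1>s_0$. Take $T_i=(\text{result}-s_0)/\{\pi_i(s_1-s_0)\}$ if $i$ is tested, and $T_i=0$ otherwise.

Expression (2) is affine in each $A_i$. Substituting $T_i$ for $A_i$ therefore leaves its mean unchanged for every $\theta$, and we make this substitution.

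The $U_{ab}$ alone cannot separate external from internal transmission. We append

$$U_b^*(\theta)=\sum_{j\in G_{bb}}\{Z_{\partial_1j}(\theta)-Z_{\partial j}(\theta)\}.$$

Raising external risk moves the means of $U_{bb}$ and $U_b^*$ in the same direction, while raising internal risk moves them in opposite directions. We may also append any fixed number of sums $\sum_jw_j(Z_{B_j}-1)$ with bounded baseline weights and $B_j\subseteq\partial_1j$.

Write the resulting vector as $U(\theta)=\sum_jg_j(\theta)$, and let $\hat\theta$ minimize its norm. Put

$$\hat J=\frac{\partial U}{\partial\theta^\top}(\hat\theta),\qquad \hat L=(\hat J^\top\hat J)^{-1}\hat J^\top,\qquad \hat V(\theta)=\sum_{\operatorname{dist}(j,k)\le4}g_j(\theta)g_k(\theta)^\top,$$

and let $\hat\Sigma=\hat L\hat V(\hat\theta)\hat L^\top$.

**Theorem 3.** *Under A–C, along every sequence of networks with degrees at most $D$ and $n\to\infty$,*

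$$\hat\Sigma^{-1/2}(\hat\theta-\theta_0)\xrightarrow{\ D\ }N(0,I_p).$$

*The eigenvalues of $n\hat\Sigma$ lie in $[c,C]$ with probability tending to one.*

Evaluating $U$ or $\hat V$ takes $O(n)$ operations.

### 2.3. The infectious period distribution is unknown

If $\phi$ is unspecified, hazard ratios need not be identified. Suppose the only covariate is binary and affects infectiousness. The law of $A$ then depends on $(\beta,\phi)$ only through $\phi(k)$ and $\phi(ke^\beta)$ for $k=1,\dots,D$. Suppose also that $e^\beta$ is irrational and that $W_i$ has a density bounded below on an interval. The functions $1$, $e^{-kw}$ and $e^{-ke^\beta w}$ are linearly independent there. So for every nearby $\beta$, a small change in the density reproduces these $2D$ numbers.

Continuous covariates remove this obstruction. Consider a closed population with degrees between $3$ and $D$ and with $|\mathcal I|=o(n)$. Let

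$$\beta^\top X_{ij}=\beta_{\rm inf}^\top x_i+\beta_{\rm sus}^\top x_j,$$

with $\beta$ in a compact set, and let $\phi$ be the Laplace transform of $W_i$ itself. The covariate space is a product of factors $[0,1]$ and $\{0,1\}$. The first factor is $[0,1]$, and the true $\beta_{{\rm sus},1}$ is nonzero. In place of C, assume that the conditional law of each $x_i$ is at least $\kappa$ times the uniform law.

Form cells by dividing each continuous coordinate into $\lceil(\ln n)^5\rceil$ equal intervals and fixing the binary coordinates. Define $U_{ab}$ as before. Let $G_{abb'}$ be the set of pairs $(j,k)$ of distinct non-imported persons with a common contact, such that $x_j\in\mathcal X_b$, $x_k\in\mathcal X_{b'}$, and all their other contacts have covariates in $\mathcal X_a$. Put

$$U_{abb'}=\sum_{(j,k)\in G_{abb'}}(Z_{\{j,k\}}-1).$$

Let $(\hat\beta,\hat\phi)$ minimize the largest of the $|U_{ab}|$ and $|U_{abb'}|$, to within $1$. Here $\hat\phi$ ranges over the Laplace transforms of all distributions on $(0,\infty)$.

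**Theorem 4.** *There is a constant $C$ such that, for every $\epsilon>0$,*

$$\Pr\big(|A|\ge\epsilon n,\ |\hat\beta_l-\beta_l|>n^{-1/2}(\ln n)^C\big)\to0.$$

*Here $\beta_l$ is any susceptibility coefficient, or the infectiousness coefficient of any continuous covariate.*

## 3. The value of times and infectors

### 3.1. Transmission model

We now let the degree grow. In a closed population where everyone has at most $d\le n$ contacts, let the hazard of infectious contact be

$$d^{-1}\exp(\beta_{\rm inf}x_i+\beta_{\rm sus}y_j)\lambda_0(\tau).$$

The factor $d^{-1}$ keeps the reproduction number bounded. As in the simulations of Kenah (2015), infectiousness and susceptibility have separate binary covariates. The $y_j$ are fixed. The $x_i$ are independent Bernoulli variables with known mean $\pi\in(0,1)$, independent of $\mathcal I$. The coefficients are bounded. The variable $W_i=\int_0^{\iota_i}\lambda_0$ lies between two positive constants, and its distribution is unknown.

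Let $q_{xy}$ be the escape probability for a pair with covariates $(x,y)$, and let $\eta_{xy}=-d\ln q_{xy}$. Let $G_y$ be the set of non-imported persons with $y_j=y$. Define

$$N_j=|A\cap\partial j|,\qquad S_j=\sum_{i\in A\cap\partial j}(x_i-\pi),\qquad Z_j(\mu)=(1-A_j)e^{\mu N_j/d}.$$

For each $y$, let $\hat\mu$ solve $\sum_{j\in G_y}\{Z_j(\mu)-1\}=0$, and put

$$\hat\Delta=\frac{\sum_{j\in G_y}\{Z_j(\hat\mu)-1\}S_j}{\sum_{j\in G_y}Z_j(\hat\mu)N_j},$$

$$\hat\eta_{1y}=\hat\mu-d\ln\Big(1+\frac{\hat\Delta}{\pi}\Big),\qquad\hat\eta_{0y}=\hat\mu-d\ln\Big(1-\frac{\hat\Delta}{1-\pi}\Big).\tag{4}$$

Finally, let

$$\hat\beta_{\rm inf}=\ln\frac{\hat\eta_{10}}{\hat\eta_{00}},\qquad\hat\beta_{\rm sus}=\ln\frac{\pi\hat\eta_{11}+(1-\pi)\hat\eta_{01}}{\pi\hat\eta_{10}+(1-\pi)\hat\eta_{00}}.$$

### 3.2. Results

**Theorem 5.** *Let $d=o(n)$ and $\epsilon>0$. On the event that $|A\cap G_y|\ge\epsilon n$ for both values of $y$, we have $\hat\eta_{xy}-\eta_{xy}=O_P(\sqrt{d/n})$. If the infectious period is constant, then on this event*

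$$\hat\beta_{\rm inf}-\beta_{\rm inf}=O_P\big(\sqrt{d/n}\big),\qquad\hat\beta_{\rm sus}-\beta_{\rm sus}=O_P\big(n^{-1/2}\big).$$

*These bounds are uniform over networks and parameters.*

For the lower bound, suppose that each person is imported independently with a fixed probability $\epsilon_0\in(0,1)$. Suppose that $\lambda_0$ is bounded and that the latent and infectious periods total at most $L$. The observer sees all covariates and all times of infection, onset and removal. The observer also learns the infector of each infection independently with probability $f\in[0,1]$.

Let $P_0$ be a model with $\beta_{\rm inf}=0$. For $0<\delta\le1/2$, obtain $P_\delta$ by multiplying each hazard by $1+\delta(x_i-\pi)$. This is again a model of the same form, and its $\beta_{\rm inf}$ is of order $\delta$.

**Theorem 6.** *On every network with degrees at most $d$, the Kullback–Leibler divergence between the laws of these data satisfies*

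$$\mathrm{KL}(P_0,P_\delta)\le C\delta^2n\Big(f+\frac{\ln2d}{d}\Big).$$

*Consequently, for a suitable $\delta$, every estimator of $\beta_{\rm inf}$ has error at least $c\min\{1,[n(f+d^{-1}\ln2d)]^{-1/2}\}$ with probability at least $1/3$ under $P_0$ or $P_\delta$.*

Take any $d$-regular network with $d=o(n)$, random imports and a constant infectious period, and suppose each value of $y$ occurs in a positive fraction of the population. The event in Theorem 5 then has probability tending to one for some $\epsilon$ (Appendix B.2). The minimax errors compare as follows.

| Data | Susceptibility | Infectiousness |
|---|---|---|
| Final outcome only: attained | $n^{-1/2}$ | $\sqrt{d/n}$ |
| All times, no infectors: lower bound | $n^{-1/2}$ | $\sqrt{d/(n\ln2d)}$ |

Kenah (2015) observed in simulations that knowing the infectors sharpens estimates of infectiousness but not of susceptibility. These bounds show that the difficulty with infectiousness grows with the degree and that recording times does little to relieve it. For $d=n-1$ and $f=0$, the lower bound is of order $(\ln n)^{-1/2}$. This agrees with the rate that Britton (1998) obtained for a parametric mass-action model with equal susceptibilities.

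## 4. Discussion

Dependence between outcomes makes the likelihood of a final outcome intractable, but it does not prevent estimation at the optimal rate. A study that records contacts, baseline covariates and serostatus can estimate covariate effects on transmission without dating any infection. In dense populations, information about infectiousness has to come mainly from identifying infectors.

There are several limitations. The outbreak must have ended, contacts must be known around the persons analyzed, and covariates must be fixed in time. The final outcome says nothing about the shape of $\lambda_0$.

Our optimality statements concern rates. The groups $G_{ab}$ guarantee identification, but they become rare as $D$ grows, so further weights should be included in practice. We have not found the best weights or studied finite-sample precision by simulation. The estimator in Theorem 4 establishes a rate and is not offered as an efficient algorithm.

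Two theoretical questions remain. We do not know whether the logarithms in Theorem 4 can be removed. We also do not know whether Theorem 5 extends to a covariate that affects both infectiousness and susceptibility, a case that Theorems 2 and 3 cover for bounded degree.

## Appendix A. Consistency and asymptotic normality

### A.1. Local patterns

We first show that a large outbreak in a closed population contains many copies of any feasible local configuration. This is in the spirit of the pattern theorem of Kesten (1963).

Fix $r\in\{1,2\}$. Fix a set of *centers*, chosen from the network and $\mathcal I$, such that for each center $j$ everyone in $\partial_{r+1}j$ has at most $D$ contacts. The *block* of $j$ consists of the covariates in $\partial_rj$ and the target sets of the persons in $\partial_{r+1}j$. An *entrance* is a member of $\partial_{r+1}j$ who is imported or is at distance exactly $r+1$ from $j$.

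**Lemma 2.** *For each center $j$ and entrance $v$, let $F_{jv}$ be an event determined by the block of $j$. Suppose it has conditional probability at least $\rho$ given all covariates and target sets outside that block. Call $j$ reached if $\partial_{r+1}j$ meets $A$. Call it successful if $F_{jv}$ occurs for some infected entrance $v$. Then*

$$\Pr(\text{at least }m\text{ centers are reached and fewer than }c\rho m\text{ are successful})\le Ce^{-c\rho m},$$

*where $c$ and $C$ depend only on $D$.*

*Proof.* Color the centers with $\chi\le(D+1)^{2r+2}$ colors so that the sets $\partial_{r+1}j$ of any one color are disjoint. Fix a color and reveal everything outside its blocks.

Repeatedly compute the set reachable from $\mathcal I$ through the revealed target sets. If it meets $\partial_{r+1}j$ for an unopened block, it does so at an entrance $v$. Choose the first such pair $(j,v)$, open the block, and record whether $F_{jv}$ occurs. When this process stops, every reached center of this color has been opened.

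The history before a block is opened is determined by variables outside that block. So each trial succeeds with conditional probability at least $\rho$. Append independent trials if fewer than $\lceil m/\chi\rceil$ take place. By the binomial Chernoff bound, the first $\lceil m/\chi\rceil$ trials give fewer than $\rho m/(2\chi)$ successes with probability at most $e^{-\rho m/(8\chi)}$. If $m$ centers are reached, some color has at least $m/\chi$ genuine trials. Take a union bound over colors. ∎

Target sets outside a block do not involve the covariates inside it. Conditioning on them therefore preserves positivity, and any assignment of cells to $\partial_rj$ has conditional probability at least $\kappa^{|\partial_rj|}$.

### A.2. Proof of Theorem 2

Let $N_{ab}$ count the uninfected members of $G_{ab}$ who have an infected contact. Apply Lemma 2 with $r=1$ and centers $\mathcal J$. Let $F_{jv}$ require three things:

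1. The covariates place $j$ in $G_{ab}$.
2. No contact of $j$ targets $j$.
3. If $v$ is at distance two, then $v$ targets a specified contact of $j$.

The last two requirements concern distinct sources and single pairs, so $\rho\ge c$. Every successful center is counted by $N_{ab}$, and every center counted by $M$ is reached. Hence

$$\Pr\big(M\ge m,\ \min_{a,b}N_{ab}<cm\big)\le Ce^{-cm}.\tag{5}$$

Let $\sigma=\min_{|u|=1}\max_{a,b}|u^\top\xi_{ab}|>0$, and take $h_0\le\sigma/2$. Given $\theta$, put $\delta=\theta-\theta_0$ and choose $(a,b)$ with $|\delta^\top\xi_{ab}|\ge\sigma|\delta|$. For $j\in G_{ab}$ and $i\in\partial j$, the numbers $\delta^\top X_{ij}$ all have the same sign and have magnitude at least $\sigma|\delta|/2$.

On the relevant compact range, the derivative of $z\mapsto-\ln\phi(e^z)$ lies between two positive constants. So all terms $Z_j(\theta)-Z_j(\theta_0)$ with $j\in G_{ab}$ have the same sign. Each term counted by $N_{ab}$ has magnitude at least $c|\delta|$. For every outcome and every $\theta$, it follows that

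$$|U(\theta)-U(\theta_0)|\ge c|\theta-\theta_0|\min_{a,b}N_{ab}.\tag{6}$$

At $\theta=\hat\theta$, the left side is at most $2|U(\theta_0)|$.

At most $DM$ infected persons have a contact in $\mathcal J$, and each has at most $D$ contacts. So $V_w\le CM$ for each component of $U$. By (3),

$$\Pr\big(M\le2m,\ |U(\theta_0)|>t\sqrt m\big)\le Ce^{-ct^2}.$$

Together with (5) and (6), this bounds the probability in the theorem by $C(e^{-ct^2}+e^{-cm})$. Since $\Theta$ is bounded, only $t\le C\sqrt m$ matters, and the first term absorbs the second. ∎

### A.3. Proof of Theorem 3

There are at least $cn$ disjoint sets $\partial_1j$. By positivity, $\min|G_{ab}|\ge cn$ with probability tending to one. Condition on covariates for which this holds. The $g_j$ and their first two derivatives are uniformly bounded on $\Theta$.

**Step 1: identification.** Expectations are unchanged if we use $A_i$ in place of $T_i$. Let $\delta=\theta-\theta_0$. In this step, $\gamma_1,\dots,\gamma_4$ denote numbers between two positive constants that do not depend on the cells.

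Let $j\in G_{ab}$. With probability at least $c$, a given contact of $j$ is infected externally and no source targets $j$. Differentiate $Z_j$ along the segment from $\theta_0$ to $\theta$, and use $\mathbb EZ_j(\theta_0)=1$. This gives

$$\mathbb EZ_j(\theta)-1=\gamma_1\delta^\top\xi_b+\gamma_2\delta^\top\xi_{ab}+O(h|\delta|).\tag{7}$$

Now let $j\in G_{bb}$. Let $A'$ be the infected set when $\partial_1j$ is deleted from the network. Let $\Pi(\theta)$ be the product of $\mathbf 1\{O_s\cap\partial j=\emptyset\}/q_s(\partial j)$ over $s\in A'$ and over the external sources of members of $\partial j$. Let $\zeta$ indicate that $j$ is targeted externally. Then

$$Z_{\partial_1j}=\Pi\,\frac{1-\zeta}{q_{0j}},\qquad Z_{\partial j}=\Pi\Big(1-\zeta+\zeta\,\frac{\mathbf 1\{O_j=\emptyset\}}{q_j(\partial j)}\Big).$$

The variables $\Pi$, $\zeta$ and $O_j$ are independent. Lemma 1 gives $\mathbb E\Pi(\theta_0)=1$, so $c\le\mathbb E\Pi(\theta)\le C$. Therefore

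$$\begin{aligned}\mathbb E(Z_{\partial_1j}-Z_{\partial j})&=\mathbb E\Pi(\theta)\Big[\Big(\frac{q_{0j}(\theta_0)}{q_{0j}(\theta)}-1\Big)-\{1-q_{0j}(\theta_0)\}\Big(\frac{q_j(\partial j;\theta_0)}{q_j(\partial j;\theta)}-1\Big)\Big]\\&=\gamma_3\delta^\top\xi_b-\gamma_4\delta^\top\xi_{bb}+O(h|\delta|).\end{aligned}\tag{8}$$

Averaging (7) and (8) over their groups preserves their form. For $a=b$, they are two linear equations in $\delta^\top\xi_b$ and $\delta^\top\xi_{bb}$. The determinant is $-(\gamma_1\gamma_4+\gamma_2\gamma_3)$, which is bounded away from zero. Solve these equations, and then use (7) for $a\ne b$. Since the $\xi$ vectors span $\mathbb R^p$, we obtain

$$|\delta|\le C'\big(|\mathbb EU(\theta)|/\min|G_{ab}|+h|\delta|\big),$$

where $C'$ does not depend on the cells. For $h_0\le1/(2C')$, this gives

$$|\mathbb EU(\theta)|\ge cn|\theta-\theta_0|\qquad(\theta\in\Theta).\tag{9}$$

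In particular, the singular values of $J_n=n^{-1}\partial\,\mathbb EU(\theta_0)/\partial\theta^\top$ lie in $[c,C]$.

**Step 2: laws of large numbers.** Let $A_i^{(R)}$ indicate that $i$ can be reached by at most $R$ arrows from an externally targeted person. If $A_i\ne A_i^{(R)}$, at least $R$ persons can reach $i$ by at most $R$ arrows, and none of them is externally targeted. Conditioning on the arrows between persons gives

$$\Pr(A_i\ne A_i^{(R)})\le(1-c)^R.$$

Represent $T_i$ as a function of $A_i$ and independent noise. Consider an average over $j$ of bounded functions of the $T_i$ within a fixed distance of $j$. Replacing each $A_i$ by $A_i^{(R)}$ changes this average by at most $C(1-c)^R$ in $L^1$. For fixed $R$, the new average has variance $O(1/n)$, because each summand is independent of all but boundedly many others. Let $n\to\infty$ and then $R\to\infty$. The original average minus its mean tends to zero in probability.

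This applies to $U/n$, its derivative, and $\hat V/n$. The convergence is uniform in $\theta$ because these functions are uniformly Lipschitz. By (9), $\hat\theta$ is consistent. Hence $\hat J/n-J_n\to0$ in probability.

**Step 3: normality.** Work at $\theta_0$. Extend the exploration by $n$ steps, the $i$th of which reveals $T_i$ and substitutes it for $A_i$ in (2). Since (2) is affine in each argument, Lemma 1 continues to hold.

Each $g_j$ is thus a bounded martingale that starts at zero and changes only at steps attached to $\partial_2j$. So $U$ is a martingale with at most $3n$ bounded increments. The quadratic covariation $[g_j,g_k]$ vanishes when $\operatorname{dist}(j,k)>4$. Consequently

$$\hat V(\theta_0)-[U]=\sum_{\operatorname{dist}(j,k)\le4}\big(g_jg_k^\top-[g_j,g_k]\big).$$

The right side is also a mean-zero martingale with at most $3n$ bounded increments, so it is $O_P(\sqrt n)$. Put $V_n=\operatorname{Var}(U)/n=\mathbb E\hat V(\theta_0)/n$. By Step 2, both $[U]/n-V_n$ and $\hat V(\hat\theta)/n-V_n$ tend to zero in probability.

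Every subsequence has a further subsequence on which $J_n\to J$ and $V_n\to V$. A martingale array with uniformly vanishing increments and quadratic variation tending to a constant is asymptotically normal with that variance (Hall and Heyde, 1980, Theorem 3.2). Hence $U(\theta_0)/\sqrt n\to N(0,V)$ in distribution.

With probability tending to one, $\hat J^\top U(\hat\theta)=0$. Expanding this equation around $\theta_0$ gives

$$\sqrt n(\hat\theta-\theta_0)=-L_nU(\theta_0)/\sqrt n+o_P(1),\qquad L_n=(J_n^\top J_n)^{-1}J_n^\top.$$

Also, $n\hat\Sigma-L_nV_nL_n^\top\to0$ in probability.

**Step 4: nondegeneracy.** Let $\dot\ell$ be the score at $\theta_0$ for the collection of all target sets. Under (1), each possible value of a target set has a smooth probability bounded away from zero. So $\dot\ell$ is a sum of $2n$ independent bounded vectors with mean zero.

Differentiating $\mathbb E_\theta U(\theta)=0$ gives $nJ_n=-\mathbb E(U\dot\ell^\top)$. For a unit vector $u$, the Cauchy–Schwarz inequality yields

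$$n^2=\{\mathbb E(u^\top L_nU\,\dot\ell^\top u)\}^2\le Cn^2\,u^\top L_nV_nL_n^\top u.$$

The eigenvalues of $L_nV_nL_n^\top$ therefore lie in $[c,C]$. Both conclusions follow along the chosen subsequence, and hence along the whole sequence. ∎

### A.4. Proof of Theorem 4

Write $\tilde O(\cdot)$ for a bound up to a fixed power of $\ln n$. All statements hold on $\{|A|\ge\epsilon n\}$, outside an event whose probability tends to zero. Define

$$Q_1(x,y)=\phi\big(e^{\beta_{\rm inf}^\top x+\beta_{\rm sus}^\top y}\big),\qquad Q_2(x,y,y')=\phi\big(e^{\beta_{\rm inf}^\top x}(e^{\beta_{\rm sus}^\top y}+e^{\beta_{\rm sus}^\top y'})\big),$$

and let $\hat Q_1$ and $\hat Q_2$ be their fitted versions.

**Step 1: noise and counts.** There are $\tilde O(1)$ estimating functions. At the truth, each is a martingale with at most $n$ bounded increments. By Azuma's inequality, all are at most $\sqrt n\ln n$ in absolute value. So each changes by $\tilde O(\sqrt n)$ between the true and fitted parameters.

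The construction in Appendix A.2 now has $1/\rho=\tilde O(1)$. It gives $n/N_{ab}=\tilde O(1)$ for all $a$ and $b$.

For pairs, apply Lemma 2 with $r=2$. Take as centers the persons $i$ for whom $\partial_3i$ contains no import. At least $\epsilon n/2$ of them are reached. For each entrance, fix a shortest path to $i$. Since $i$ has at least three contacts, two of them, $j$ and $k$, are off this path. Require that:

1. $x_j\in\mathcal X_b$ and $x_k\in\mathcal X_{b'}$, and all other covariates in $\partial_2i$ lie in $\mathcal X_a$.
2. All arrows along the path are present.
3. Nobody targets $j$ or $k$.

Again $1/\rho=\tilde O(1)$. A given pair arises from at most $D$ centers. So if $N_{abb'}$ counts the uninfected pairs in $G_{abb'}$ with a common infected contact, then $n/N_{abb'}=\tilde O(1)$.

**Step 2: from cells to uniform bounds.** Let $G$ be $\hat Q_1-Q_1$ or $\hat Q_2-Q_2$, with the binary coordinates fixed. We claim that if every product of cells contains a point where $|G|\le e$, then

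$$\|G\|_\infty+\|\nabla G\|_\infty=\tilde O(e+n^{-1}).\tag{10}$$

Laplace transforms are analytic and bounded by one in the right half-plane. So $G$ is analytic and bounded by two on a fixed complex neighborhood of the unit cube. Its Chebyshev coefficients therefore decay geometrically (Trefethen, 2013, Theorem 8.1, applied in each coordinate). Truncation at degree $k=\lceil(\ln n)^2\rceil$ in each coordinate gives a polynomial $P$ that approximates $G$ and its gradient to within $O(n^{-1})$.

Markov's inequality for polynomials gives $\|\nabla P\|_\infty\le Ck^2\|P\|_\infty$. The cells have width at most $(\ln n)^{-5}$, so

$$\|P\|_\infty\le e+Cn^{-1}+Ck^2(\ln n)^{-5}\|P\|_\infty.$$

The last coefficient tends to zero, which proves (10).

**Step 3: estimating $Q_1$ and $Q_2$.** Let $e$ be the infimum of $|\hat Q_1-Q_1|$ on $\mathcal X_a\times\mathcal X_b$. If $e>0$, the difference has one sign on this connected set. All terms of $U_{ab}$ then move in the same direction between the true and fitted parameters. Each term counted by $N_{ab}$ moves by at least $e/2$. By Step 1, $e=\tilde O(n^{-1/2})$. By (10),

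$$e_1:=\|\hat Q_1-Q_1\|_\infty=\tilde O(n^{-1/2}).$$

Next let $e$ be the infimum of $|\hat Q_2-Q_2|$ on $\mathcal X_a\times\mathcal X_b\times\mathcal X_{b'}$. Since $Q_1$ is bounded below, contacts of only one member of a pair change $\ln Z_{\{j,k\}}$ by at most $Ce_1$ in total. If $e$ exceeds a sufficiently large multiple of $e_1$, each term counted by $N_{abb'}$ moves by at least $e/4$ in a common direction. Each of the other $O(n)$ terms moves by at most $Ce_1$. Thus

$$eN_{abb'}\le Cne_1+\tilde O(\sqrt n).$$

In either case $e=\tilde O(n^{-1/2})$. By (10), $\|\nabla\hat Q_2-\nabla Q_2\|_\infty=\tilde O(n^{-1/2})$.

**Step 4: recovering $\beta$.** As in Honoré (1993), ratios of derivatives eliminate $\phi$:

$$\frac{\partial Q_2/\partial y_1}{\partial Q_2/\partial y_1'}=e^{\beta_{\rm sus}^\top(y-y')},\qquad\frac{\partial Q_2/\partial x_l}{\partial Q_2/\partial y_1}\bigg|_{y=y'}=\frac{2\beta_{{\rm inf},l}}{\beta_{{\rm sus},1}}.$$

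The denominators are bounded away from zero because $\beta_{{\rm sus},1}\ne0$. The same identities hold for $\hat Q_2$ and $\hat\beta$. In the first identity, take $y'=0$ and let $y$ be a coordinate vector. This gives the result for each susceptibility coefficient. The second identity then gives it for each continuous infectiousness coefficient. ∎

## Appendix B. Networks of large degree

### B.1. Proof of Theorem 5

Condition on $\mathcal I$, fix $y$, and restrict all sums over $j$ to $G_y$. Define

$$\bar q=\pi q_{1y}+(1-\pi)q_{0y}=e^{-\mu/d},\qquad\Delta=\pi(1-\pi)(q_{1y}-q_{0y})/\bar q.$$

Then $c\le\mu\le C$ and $|\Delta|\le C/d$. Formula (4) returns the true $\eta_{xy}$ when evaluated at $(\mu,\Delta)$.

Explore the epidemic, revealing $x_i$ together with $O_i$. Let $N_j$, $S_j$ and $Z_j=Z_j(\mu)$ also denote the running values based on the sources processed so far. At the step for $i$, each $Z_j$ with $j\in\partial i$ is multiplied by $e_j=\mathbf 1\{j\notin O_i\}/\bar q$. Given the past,

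$$\mathbb Ee_j=1,\qquad\mathbb E\{e_j(x_i-\pi)\}=\Delta.\tag{11}$$

Throughout the exploration, $0\le Z_j\le C$.

Given $x_i$ and $W_i$, the $e_j$ are independent, and both $\mathbb E|e_j-1|$ and $\mathbb E(e_j-1)^2$ are at most $C/d$. For predictable $a_j$, it follows that

$$\mathbb E\Big[\Big(\sum_{j\in\partial i}|a_j||e_j-1|\Big)^2\,\Big|\,\text{past}\Big]\le\frac Cd\sum_{j\in\partial i}a_j^2+\frac C{d^2}\Big(\sum_{j\in\partial i}|a_j|\Big)^2\le\frac Cd\sum_{j\in\partial i}a_j^2.\tag{12}$$

**Step 1: estimating $\mu$.** By (12), the martingale $U=\sum_j(Z_j-1)$ satisfies $\mathbb EU^2\le Cn$. Put $N_+=\sum_j(1-A_j)N_j$. At the end of the exploration,

$$|A\cap G_y|+U=\sum_j(1-A_j)(e^{\mu N_j/d}-1)\le CN_+/d.$$

On the event in the theorem, therefore, $N_+\ge cnd$ except with vanishing probability. The function $\sum_j\{Z_j(\cdot)-1\}$ is negative at zero and has derivative at least $N_+/d$ on $[0,\infty)$. So $\hat\mu$ exists and $\hat\mu-\mu=O_P(n^{-1/2})$.

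**Step 2: estimating $\Delta$.** Let

$$H(\mu)=\sum_j\{Z_j(\mu)(S_j-\Delta N_j)-S_j\},\qquad Y_i=\sum_{j\in\partial i}(Z_j-1).$$

In terms of values just before the step for $i$, the increment of $H$ is

$$\sum_{j\in\partial i}Z_j(e_j-1)(S_j-\Delta N_j+x_i-\pi-\Delta)\ +\ (x_i-\pi)Y_i\ -\ \Delta\sum_{j\in\partial i}Z_j.\tag{13}$$

By (11), this has conditional mean zero, so $H$ is a martingale. We bound its three terms in turn.

Each $S_j$ is a martingale with at most $d$ nonzero increments, each bounded by one. Doob's inequality gives $\mathbb E\max S_j^2\le Cd$, where the maximum is over steps. Also $|\Delta N_j|\le C$. By (12), the expected squares of the first term of (13) sum to at most

$$\frac Cd\sum_j|\partial j|\,\mathbb E(1+\max S_j^2)\le Cnd.$$

Each $Y_i$ is also a martingale. By Doob's inequality and (12),

$$\mathbb E\max Y_i^2\le\frac Cd\sum_l|\partial l\cap\partial i|\le Cd.$$

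So the second term contributes at most $Cnd$. The third term is bounded and contributes at most $Cn$. Hence $\mathbb EH(\mu)^2\le Cnd$.

On bounded intervals, the derivative of $H$ is at most $C\sum_j(|S_j|+1)=O_P(n\sqrt d)$ in absolute value. With Step 1, this gives $H(\hat\mu)=O_P(\sqrt{nd})$. Therefore

$$|\hat\Delta-\Delta|=\frac{|H(\hat\mu)|}{\sum_jZ_j(\hat\mu)N_j}\le\frac{|H(\hat\mu)|}{N_+}=O_P\big((nd)^{-1/2}\big).$$

**Step 3: the coefficients.** The arguments of the logarithms in (4) are bounded away from zero at the truth. So $\hat\eta_{xy}-\eta_{xy}=O_P(\sqrt{d/n})$.

Moreover, $\pi\hat\eta_{1y}+(1-\pi)\hat\eta_{0y}=\hat\mu-dF(\hat\Delta)$, where

$$F(u)=\pi\ln(1+u/\pi)+(1-\pi)\ln\{1-u/(1-\pi)\}.$$

Since $F'(0)=0$ and both $\Delta$ and $\hat\Delta$ are $O_P(1/d)$, we have $d|F(\hat\Delta)-F(\Delta)|=O_P((nd)^{-1/2})$. This weighted average therefore has error $O_P(n^{-1/2})$.

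With a constant infectious period, $\eta_{xy}=We^{\beta_{\rm inf}x+\beta_{\rm sus}y}$, where $W$ is the common value of the $W_i$. Taking ratios gives the remaining claims. ∎

### B.2. Proof of Theorem 6

Reveal all covariates, imports, latent periods and infectious periods at time zero. They have the same law under both models. The remaining data are counting processes.

Suppose their intensities are $a$ under one law and $ua$ under another, with $1/2\le u\le3/2$. The counting process likelihood (Andersen et al., 1993, Section II.7) gives

$$\mathrm{KL}=\mathbb E\sum\int a(u-1-\ln u)\,dt\le\mathbb E\sum\int a(u-1)^2\,dt,\tag{14}$$

where the sum is over the processes and the expectation is under the first law.

Let $\alpha_{ij}(t)\le C/d$ be the intensity under $P_0$ with which $i$ infects $j$, and let $\alpha_j=\sum_i\alpha_{ij}$. Traced infections have intensities $f\alpha_{ij}$, with $|u-1|\le\delta$. At most $n$ infections occur, so these processes contribute at most $fn\delta^2$ to (14).

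Untraced infections of $j$ have intensity $(1-f)\alpha_j$, with

$$u-1=\delta\sum_i\alpha_{ij}(x_i-\pi)/\alpha_j.$$

Under $P_0$, the $x_i$ are independent of all times. Averaging $\alpha_j(u-1)^2$ over them gives

$$\delta^2\pi(1-\pi)\frac{\sum_i\alpha_{ij}^2}{\alpha_j}\le\frac{C\delta^2}d\,\mathbf 1\{j\text{ has an infectious contact at time }t\}.\tag{15}$$

It remains to bound the expected time for which this indicator equals one. Condition on all latent periods, infectious periods and contact intervals, but not on the imports. Each arrow then carries a delay of at most $L$. The infection time $t_i$ is the shortest total delay from an import to $i$.

If $t<t_i<\infty$, some person has a finite delay to $i$ that exceeds $t$. A shortest path from that person contains at least $t/L$ persons whose delay to $i$ is at most $t$. These persons can be chosen using only the conditioning, and none of them is imported. Hence

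$$\Pr(t<t_i<\infty)\le(1-\epsilon_0)^{t/L}.$$

A person who is infectious at time $t$ was infected no earlier than $t-L$. The expected time during which $j$ has an infectious contact is therefore at most

$$\int_0^\infty\min\big\{1,\ d(1-\epsilon_0)^{t/L-2}\big\}\,dt\le C\ln2d.$$

Summing (15) over $j$ proves the bound on the divergence.

Choose $\delta=c\min\{1,[n(f+d^{-1}\ln2d)]^{-1/2}\}$ with $c$ small. Pinsker's inequality makes the total variation distance at most $1/3$. Every test between $P_0$ and $P_\delta$ then errs with probability at least $1/3$ under one of them. Their values of $\beta_{\rm inf}$ differ by at least a constant times $\delta$, which proves the claim about estimators. ∎

Two statements in the main text remain to be checked.

First, changing any regression coefficient by a small $\delta$ multiplies every hazard by $1+O(\delta)$. By (14), the divergence is at most $Cn\delta^2$ even when all infectors are observed. This gives the lower bound $n^{-1/2}$ used in Sections 2.1 and 3.2.

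Second, on a $d$-regular network with random imports, each person has probability at least $c$ of being non-imported and targeted by an import. Changing the import status, infectiousness covariate and target set of one person $i$ changes the number of such persons by at most $1+|O_i|+|O_i'|$, where $O_i'$ is the new target set. Since $\mathbb E|O_i|^2\le C$, the Efron–Stein inequality bounds the variance of this number by $Cn$ within each class $y$. Chebyshev's inequality then shows that the event in Theorem 5 has probability tending to one for sufficiently small $\epsilon$.
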